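\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nd}{n_{\rm dof}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Area-Entropy Law and Its Logarithmic Correction in Yang's Quantized Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanaka proposed that a ball in Yang's quantized space carries $([L/\lambda]+1)^2$ degrees of freedom of equal entropy, which leads to a correction of order $\sqrt{\cal A}$ to the Area-Entropy Law. We replace this assumption by a calculation of the vacuum entanglement of a massless scalar field on the same space, in its flat limit. Tanaka's number turns out to count the channels that cross the boundary of the ball. We obtain the second R\'enyi entropy in closed form for every radius and every spatial dimension $d\ge2$. For the von Neumann entropy we derive the area term and the leading correction for every $d\ge3$. In $d=3$ the law is $S=\frac{\pi-3\ln2}{12}r^2-(\frac1{90}+\frac1{192})\ln r+o(\ln r)$, where $r$ is the radius fixed by the number of enclosed states. There is no $\sqrt{\cal A}$ term. The logarithm consists of the conformal anomaly and a further contribution from the highest angular momenta that the ball admits.
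\end{abstract}

\section{\normalsize Introduction}

In Ref.~\cite{T}, continuing Ref.~\cite{T0}, Tanaka studied black-hole entropy in the quantized space-time of Snyder and Yang \cite{SY}. His main result is a Kinematical Holographic Relation ({\bf KHR}) valid at all scales in $d=3$, and the entropy law that follows from it:
\begin{equation}\label{tanaka}
\nd=(l+1)^2,\qquad S=\nd\,S[site],\qquad l=[L/\lambda].
\end{equation}
Here $L$ is the radius of the ball and $\lambda$ is the short length of the algebra. The law rests on three inputs. The ball is identified with one irreducible representation of $SO(4)$. Each basis vector, or ``site,'' is given the same Gibbs state. The value $S[site]=\pi$ is then fitted to the Bekenstein-Hawking formula.

In the present paper we dispense with these inputs. The ball is defined by the spectrum of the coordinates, and its state is the restriction of the vacuum of a massless field. With $r=l+d/2$, we obtain an exact formula for the second R\'enyi entropy at all scales, Eq.~(\ref{exact}), and the following Area-Entropy Law ({\bf AEL}) for the von Neumann entropy in every $d\ge3$:
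\begin{equation}\label{AEL}
{\bf AEL}\qquad S=\sigma_d\,r^{d-1}-\Big[\frac{\delta_{d,3}}{90}+\frac1{192\,(d-2)!}\Big]r^{d-3}\ln r+o(r^{d-3}\ln r).
\end{equation}
The coefficient $\sigma_d$ is the explicit integral (\ref{sigma}), and
\begin{equation}\label{s3}
\sigma_3=\frac{\pi-3\ln 2}{12}.
\end{equation}

The idea that entanglement gives an area law is due to Bombelli et al.\ and Srednicki \cite{BS}. On Srednicki's radial lattice the area coefficient and the term $-\frac1{90}\ln r$ are known numerically \cite{LNST}, and analytic results for the area term come from an inverse mass expansion \cite{KP}. In the continuum, the logarithm follows from conformal symmetry \cite{Sol,CH}. Huerta and van der Velde \cite{HV} recovered it from partial waves, with a damping factor inserted in the sum. On fuzzy spaces, numerical work found entropies proportional to the number of boundary variables \cite{DY}, and also extensive ones \cite{KS}. Bernard et al.\ \cite{Ber} obtained the leading term for one-dimensional oscillator chains built on orthogonal polynomials. Determinants compressed to spherical harmonics of bounded degree were studied by Okikiolu \cite{Ok} for regular symbols, whereas ours is singular.

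To our knowledge, neither the finite-radius formula (\ref{exact}) nor the law (\ref{AEL}) has appeared before. We also know of no other ultraviolet-finite model of a ball in $d=3$ for which both the area coefficient and the logarithm have been derived in closed form with a controlled remainder.

The paper is arranged as follows. Sect.~2 reviews {\bf KHR} and identifies what it counts. Sect.~3 gives the formulas valid at all scales. Sect.~4 derives {\bf AEL}, and sect.~5 discusses its meaning and limits. Appendix A describes the algebra, and Appendix B proves the estimate used in sect.~4.

\section{\normalsize Review of {\bf KHR} and the Boundary of a Ball}

In the flat limit, the spatial part of Yang's algebra acts on $L^2(S^d)$ (Appendix A). Write a point of $S^d$ as $(q_a,{\bf q})=(\cos\theta,\,{\bf n}\sin\theta)$. The coordinates $\hat X_i/\lambda$ generate rotations in the $(i,a)$ planes, the momenta are $\hat P_i=q_i/\lambda$, and the reciprocity operator is $\hat N=\cos\theta$. The space splits into the representations $\rho_k$ of $SO(d+1)$ on harmonics of degree $k$, with
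\begin{equation}
\nd(k)\equiv\dim\rho_k=\frac{(2k+d-1)\,(k+d-2)!}{k!\,(d-1)!}.
\end{equation}
Tanaka assigns $\rho_l$ to the ball of radius $l\lambda$. A similar decomposition of Snyder space into shells appears in \cite{RZ}.

Under $O(d)$, $\rho_k$ contains each angular momentum $j\le k$ once. If $D_j$ is the number of harmonics $Y_j$ on $S^{d-1}$, then $\nd(k)=\sum_{j\le k}D_j$. The space ${\cal B}_l=\rho_0\oplus\dots\oplus\rho_l$ is spanned by
\begin{equation}\label{basis}
Y_j({\bf n})\,\sin^j\theta\;P(\cos\theta),\qquad 0\le j\le l,\quad \deg P\le l-j .
\end{equation}

We say that a state lies in the ball if, for every unit vector ${\bf e}$, a measurement of ${\bf e}\cdot\hat{\bf X}$ is certain to give a value in $[-l\lambda,l\lambda]$. {\it These states form exactly ${\cal B}_l$.} Indeed, the eigenvalues of ${\bf e}\cdot\hat{\bf X}/\lambda$ on $\rho_k$ are $-k,\dots,k$, so every state of ${\cal B}_l$ qualifies. Conversely, a state in the ball is orthogonal to all the extreme eigenvectors $(q_a+i{\bf e}\cdot{\bf q})^k$ with $k>l$. For fixed $k$ their span is $O(d)$ invariant. It contains each $j\le k$, because the Taylor coefficient of $\theta^j$ has the same angular momentum $j$ component as $i^j\binom kj({\bf e}\cdot{\bf n})^j$, and this is nonzero. The span is therefore all of $\rho_k$.

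The number of states in the ball thus grows like a volume. In $d=3$,
\begin{equation}\label{vol}
{\cal V}\equiv\dim{\cal B}_l=\tfrac13\big(r^3-\tfrac14r\big),\qquad r=l+\tfrac32 .
\end{equation}
The area appears at the boundary. Let $\Pi_l$ project onto ${\cal B}_l$. Multiplication by $\hat N$ raises $\deg P$ in (\ref{basis}) by one, so exactly one state for each $Y_j$ is coupled to the exterior:
\begin{equation}\label{KHR}
{\bf KHR}\qquad \operatorname{rank}\,(1-\Pi_l)\hat N\,\Pi_l=\sum_{j\le l}D_j=\nd(l).
\end{equation}

\section{\normalsize Entropy of a Ball from Microscopic to Macroscopic Scales}

\subsection{\normalsize The field and its radial chains}

Consider a real scalar field on this space with Hamiltonian
\begin{equation}\label{ham}
\hat H=\tfrac12\langle\pi,\pi\rangle+\tfrac12\langle\phi,\omega^2\phi\rangle,\qquad
\omega^2=\frac{2(1-\hat N)}{\lambda^2}=\frac4{\lambda^2}\sin^2\frac\theta2 .
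\end{equation}
This $\omega^2$ is the only combination of $1,\hat N,\hat P_i$ that reduces to $\hat{\bf P}^2$ near $\theta=0$. It is invariant under rotations and translations.

The vacuum restricted to ${\cal B}_l$ is a product of oscillator Gibbs states with occupation numbers $(\mu_a-1)/2$, where the $\mu_a^2$ are the eigenvalues of $(\Pi_l\omega^{-1}\Pi_l)(\Pi_l\omega\Pi_l)$ \cite{BS,Pe}. It is thus a gas of Tanaka's kind, but its occupation numbers are now determined. Its von Neumann and second R\'enyi entropies are
\begin{equation}
S=\sum_a\Big[\frac{\mu_a+1}2\ln\frac{\mu_a+1}2-\frac{\mu_a-1}2\ln\frac{\mu_a-1}2\Big],\qquad S^{(2)}=\sum_a\ln\mu_a .
\end{equation}

Each $Y_j$ gives an independent radial chain. We label it by
\begin{equation}
\nu=j+\frac{d-2}2,\qquad n=l-j+1,\qquad r=\nu+n=l+\frac d2,\qquad u=\frac\nu r ,
\end{equation}
so that $S=\sum_jD_jS_\nu$ and $S^{(2)}=\sum_jD_jS^{(2)}_\nu$.

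Put $x=\sin(\theta/2)$, so that $\omega\propto x$. The function $P$ in (\ref{basis}) is a polynomial in $x^2$ of degree less than $n$, and its measure is proportional to $x\,w(x)dx$ with
\begin{equation}
w(x)=|x|^{2\nu}(1-x^2)^\nu .
\end{equation}
Define the $n\times n$ matrices $(M_t)_{ii'}=\int_0^1x^{2i+2i'+t}w\,dx$, with $0\le i,i'<n$. Then $M_1$ is the Gram matrix, while $M_0$ and $M_2$ are the quadratic forms of $1/x$ and $x$. Hence
\begin{equation}\label{spec}
\{\mu_a^2\}=\operatorname{spec}\big(M_1^{-1}M_0M_1^{-1}M_2\big).
\end{equation}

\subsection{\normalsize A unified formula for the second R\'enyi entropy}

By (\ref{spec}), $e^{2S^{(2)}_\nu}=\det M_0\det M_2/(\det M_1)^2$. In the variable $x^2$, each determinant is a case of Selberg's integral
\begin{equation}
\det\Big(\int_0^1t^{i+i'+\alpha}(1-t)^\nu dt\Big)=\prod_{i=0}^{n-1}\frac{i!\,\Gamma(\alpha+i+1)\,\Gamma(\nu+i+1)}{\Gamma(\alpha+\nu+n+i+1)},
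\end{equation}
with $\alpha=\nu-\frac12,\ \nu,\ \nu+\frac12$. Therefore
\begin{equation}\label{chain2}
S^{(2)}_\nu=\frac12\sum_{y=\nu+1/2}^{r-1/2}\big[\Phi(y)-\Phi(y+r)\big],\qquad
\Phi(y)=\ln\frac{\Gamma(y)\Gamma(y+1)}{\Gamma(y+\frac12)^2},
\end{equation}
where $y$ runs in unit steps. The summand does not depend on $j$, and the term $y=k+\frac{d-1}2$ occurs in every chain with $j\le k$. Summing over chains gives, for all $l\ge0$ and $d\ge2$,
\begin{equation}\label{exact}
\boxed{\;S^{(2)}=\frac12\sum_{k=0}^l\nd(k)\Big[\Phi\Big(k+\frac{d-1}2\Big)-\Phi\Big(k+\frac{d-1}2+r\Big)\Big].\;}
\end{equation}
Tanaka's numbers appear here as the weights of the shells.

In $d=3$, the ball $l=0$ has one mode, and (\ref{exact}) gives $\mu^2=512/(45\pi^2)$. This agrees with the direct values $M_0=\frac13$, $M_1=\frac\pi{16}$, $M_2=\frac2{15}$. For $l=1$, the extremely microscopic system of \cite{T},
\[
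S^{(2)}=\frac12\ln\frac{2048}{175\pi^2}+2\ln\frac{2^{20}}{99225\,\pi^2}\approx0.222 .
\]

Stirling's series gives $\Phi(y)=\frac1{4y}-\frac1{96y^3}+O(y^{-5})$. Equivalently,
\[
\Phi(y)=\int_{y-1/2}^{y+1/2}\Big(\frac1{4t}-\frac1{32t^3}\Big)dt+O(y^{-5}).
\]
Inserting this in (\ref{chain2}), we find uniformly for $\nu\ge\frac12$
\begin{equation}\label{chain2as}
S^{(2)}_\nu=\frac18\ln\frac{1+u}{2u}-\frac1{128\,\nu^2}+O(r^{-2}+\nu^{-4}).
\end{equation}

\subsection{\normalsize The von Neumann entropy and a dimerized chain}

Let $Q$ be multiplication by $x$ on $L^2([-1,1],w\,dx)$, and let $\Pi$ project onto the polynomials of degree less than $2n$. Order the monomials by parity. Their Gram matrix has diagonal blocks $2M_0$ and $2M_2$, while the form of $\sgn x$ has off-diagonal blocks $2M_1$. By (\ref{spec}), {\it the eigenvalues of $\Pi\sgn(Q)\Pi$ are $\pm1/\mu_a$.}

Set $H=\Pi\sgn(Q)(1-\Pi)$. Then $HH^*$ has the eigenvalues $1-\mu_a^{-2}$, each twice. For $b>0$ define
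\begin{equation}\label{gdef}
g(b)=\sum_a\ln\big[1+b^2(1-\mu_a^{-2})\big]=\tfrac12\ln\det(1+b^2HH^*).
\end{equation}
The entropy of one mode equals $\frac12\int_0^1\ln[(\mu^2-\xi^2)/(1-\xi^2)]\,d\xi$, since both expressions vanish at $\mu=1$ and have the same derivative. With $\xi=b/\sqrt{1+b^2}$, this gives
\begin{equation}\label{Delta}
\Delta\equiv S_\nu-S_\nu^{(2)}=\frac12\int_0^\infty\frac{g(b)\,db}{(1+b^2)^{3/2}} .
\end{equation}

The orthonormal polynomials for $w$ are the generalized Gegenbauer polynomials \cite{Chi}. In their basis $Q$ is tridiagonal with zero diagonal. Up to a common positive factor, which does not affect $\sgn Q$, the entry joining the degrees $2n+s-1$ and $2n+s$ is
\begin{equation}\label{tau}
\tau_s=\Big(1-(-1)^s\frac\nu y\Big)^{1/2}\frac{\gamma(y)}{\gamma(r)},\qquad y=r+\frac s2,\qquad\gamma(y)=\Big(1-\frac1{16y^2}\Big)^{-1/2}.
\end{equation}
So $Q$ is a slowly varying chain of alternating strong and weak bonds, and $\Pi$ cuts it at the weak bond $s=0$.

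\section{\normalsize Area-Entropy Law for Macroscopic Balls}

\subsection{\normalsize The frozen chain}

Freezing $y=r$ in (\ref{tau}) gives an infinite chain with bonds $\bar\tau_s=(1-(-1)^su)^{1/2}$. We mark its quantities by a bar. Its weak and strong bonds have the ratio $\kappa$, where $\kappa^2=(1-u)/(1+u)$. Let $K$ and $K'$ be the complete elliptic integrals of modulus $\kappa$ and $\sqrt{1-\kappa^2}$.

For such a chain cut at a weak bond, the eigenvalues of $\Pi\sgn(Q)\Pi$ are known exactly \cite[sect.~3.2]{EDTP}. They are $\pm1/\bar\mu_a$, with
\begin{equation}\label{ctm}
\bar\mu_a=\coth\frac{(2a+1)\varepsilon}2,\qquad\varepsilon=\pi\frac{K'}K,\qquad a=0,1,2,\dots
\end{equation}
This is also the spectrum of half a harmonic chain \cite{PC}. Jacobi's product formula gives $\sum_a\ln\bar\mu_a=\frac18\ln\frac{1+u}{2u}$, in agreement with (\ref{chain2as}). The corresponding von Neumann entropy is one half of Eq.~(46) of \cite{EDTP}:
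\begin{equation}\label{f}
f(u)=\frac{KK'}{3\pi(1+u)}-\frac1{24}\ln\frac{64u^2}{1-u^2}.
\end{equation}
Thus $\bar\Delta(u)=f(u)-\frac18\ln\frac{1+u}{2u}$.

Near each end of $(0,1)$, $f$ is an analytic function plus an analytic multiple of a logarithm. The standard expansions of $K$ and $K'$ give
\begin{equation}\label{ends}
\begin{aligned}
f(u)&=-\tfrac16\ln u+O(1)&&(u\to0),\\
f(u)&=-\tfrac1{32}(1-u)\ln(1-u)+O(1-u)&&(u\to1).
\end{aligned}
\end{equation}

\subsection{\normalsize Error of the frozen approximation}

The logarithm in {\bf AEL} receives contributions from all scales of $\nu$. We therefore need estimates that stay uniform as $u\to0$, where the gap of the chain closes, and as $u\to1$, where the chain inside the ball is short. Appendix B proves the following.

\medskip\noindent{\bf Proposition.} {\it There is a constant $\nu_0$ such that, for real $\nu$ and integer $n\ge1$:

{\rm(i)} If $\nu\ge\nu_0$ and $u\le\frac12$, then $\Delta=\bar\Delta(u)+\Delta_2(u)\nu^{-2}+O(\nu^{-3})$. The function $\Delta_2$ is bounded and tends to $-\frac3{640}$ as $u\to0$.

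{\rm(ii)} If $\nu\ge\nu_0$ and $u>\frac12$, then $\Delta=\bar\Delta(u)+O(n^{-3/4}r^{-5/4})$.

{\rm(iii)} If $\frac12\le\nu<\nu_0$, then $\Delta=\bar\Delta(u)+O(1)$ as $r\to\infty$.

\noindent All implied constants are absolute.}

\medskip
Adding (\ref{chain2as}) to (i) gives
\begin{equation}\label{chain1}
S_\nu=f(u)+\frac{f_2(u)}{\nu^2}+O(\nu^{-3}+r^{-2}),\qquad f_2(0^+)=-\frac1{128}-\frac3{640}=-\frac1{80}.
\end{equation}
As a check, $-\frac1{80}$ is also the coefficient of $\nu^{-2}$ in the large-$\nu$ expansion of the continuum partial-wave entropy, Eq.~(12) of \cite{HV}.

\subsection{\normalsize Summation over the chains}

Let $d\ge3$. The multiplicity is $D_j=2\nu^{d-2}/(d-2)!+O(\nu^{d-4})$, and it is exactly $2\nu$ for $d=3$. The errors in (\ref{chain1}), (ii) and (iii), and the error in $D_j$, all sum to $O(r^{d-3})$. For (ii) this follows from $\sum_{n<r}n^{-3/4}=O(r^{1/4})$.

The term $f_2(u)/\nu^2$ also contributes $O(r^{d-3})$ when $d\ge4$. For $d=3$ it contributes
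\begin{equation}\label{c1}
\sum_{\nu_0\le\nu\le r/2}\frac{2f_2(\nu/r)}\nu=-\frac1{40}\ln r+o(\ln r).
\end{equation}

It remains to sum $F(u)=u^{d-2}f(u)$. By (\ref{ends}), the function
\[
F(u)+\frac{\delta_{d,3}}6\,u\ln u+\frac1{32}(1-u)\ln(1-u)
\]
vanishes at $0$ and $1$ and has an integrable second derivative. Its sum over the points $u=\nu/r$ is therefore $r$ times its integral, up to $O(1/r)$. For the two added terms, the Euler-Maclaurin formula gives
\[
\sum_{\nu=\frac12,\frac32,\dots}^{\nu<r}\nu\ln\frac r\nu=\frac{r^2}4+\frac{\ln r}{24}+O(1),\qquad
\sum_{n=1,2,\dots}^{n<r}n\ln\frac rn=\frac{r^2}4-\frac{\ln r}{12}+O(1).
\]
For $d\ge5$ the lowest few values of $\nu$ are absent, which changes $S$ only by $O(\ln r)$. Hence
\begin{equation}\label{c2}
\sum_jD_jf(u)=\sigma_dr^{d-1}+\Big[\frac{\delta_{d,3}}{72}-\frac1{192\,(d-2)!}\Big]r^{d-3}\ln r+O(r^{d-3}),
\end{equation}
where
\begin{equation}\label{sigma}
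\sigma_d=\frac2{(d-2)!}\int_0^1u^{d-2}f(u)\,du .
\end{equation}
Since $\frac1{72}-\frac1{40}=-\frac1{90}$, Eqs.~(\ref{c1}) and (\ref{c2}) establish {\bf AEL}. For $d\ge4$ the remainder is in fact $O(r^{d-3})$.

The same summation applies to (\ref{chain2as}), which has no singularity at $u=1$. In $d=3$ the logarithmic coefficient is $\frac1{96}-\frac1{64}$, and so
\begin{equation}\label{R2}
S^{(2)}=\frac{1-\ln2}8\,r^2-\frac1{192}\ln r+O(1).
\end{equation}
This coefficient is exactly the conformal value $-(\alpha+1)(\alpha^2+1)/(360\alpha^3)$ of \cite{CH} at R\'enyi index $\alpha=2$.

\subsection{\normalsize The area coefficient in $d=3$}

Let ${\cal K}(t)=\int_0^{\pi/2}(1-t\sin^2\varphi)^{-1/2}d\varphi$, and change variable to $m=\kappa^2$. Since $\int_0^12u\ln[u^2/(1-u^2)]\,du=0$, Eqs.~(\ref{f}) and (\ref{sigma}) give
\[
\sigma_3=\frac{2I}{3\pi}-\frac{\ln2}4,\qquad I=\int_0^1\frac{1-m}{(1+m)^2}\,{\cal K}(m){\cal K}(1-m)\,dm .
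\]
The function ${\cal K}(t)^2$ is analytic off $[1,\infty)$ and vanishes at infinity. On the upper side of the cut its imaginary part is $2{\cal K}(1/t){\cal K}(1-1/t)/t$. Cauchy's formula therefore gives
\[
\int_0^1\frac{{\cal K}(m){\cal K}(1-m)}{1-tm}\,dm=\frac\pi2{\cal K}(t)^2 .
\]
Using this identity and its derivative at $t=-1$,
\[
I=\frac\pi2\,{\cal K}\Big({\cal K}-4\frac{d{\cal K}}{dt}\Big)\Big|_{t=-1}
=\frac\pi2\int_0^1\frac{dx}{\sqrt{1-x^4}}\int_0^1\frac{x^2dx}{\sqrt{1-x^4}}=\frac{\pi^2}8 .
\]
The last step is Euler's lemniscate identity. This proves (\ref{s3}).

\section{\normalsize Concluding Arguments and Further Outlook}

\subsection{\normalsize Modification of the Area-Entropy Law}

In $d=3$, {\bf AEL} implies $S=\sigma_3(\nd+\sqrt{\nd})+O(\ln\nd)$. Thus the proportionality in (\ref{tanaka}) holds at leading order, with the computed value $S[site]=\sigma_3\approx0.0885$ per field. It fails at the next order.

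A term of order $\sqrt{\cal A}$ can always be created or removed by shifting the radius. To give the question a definite answer, we eliminate the radius in favor of the number of enclosed states (\ref{vol}):
\begin{equation}
S=\frac{\pi-3\ln2}{12}\,(3{\cal V})^{2/3}-\frac{47}{8640}\ln{\cal V}+o(\ln{\cal V}).
\end{equation}
Tanaka's expression $(r-\frac12)^2S[site]$ contains a term in ${\cal V}^{1/3}$. The vacuum entropy contains none, and its first correction is logarithmic.

The logarithm has two sources. The chains with $\nu\ll r$ give the conformal anomaly $-\frac1{90}$. The chains with $n\ll r$ have angular momenta near the maximum $j=l$ allowed by the algebra. Each has a mode with the small occupation number $n/(32r)$, where the von Neumann entropy is not analytic. These chains give the additional $-\frac1{192}$. They give no logarithm in $S^{(2)}$, so the equal number in (\ref{R2}) has a different origin. For $d\ge4$ they produce the term $r^{d-3}\ln r$, which is absent from the usual local expansion in powers of the cutoff \cite{CH}.

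\subsection{\normalsize Limits of applicability to black holes}

Our results concern the Hamiltonian (\ref{ham}) on the flat limit of Yang's space. Time is continuous, and boost invariance holds only at low momenta. The values of $\sigma_d$ and of the additional logarithm may change with the kinetic term.

Identifying this entropy with that of a horizon is a further physical assumption, and we have not derived the Bekenstein-Hawking factor $\frac14$. For $n_f$ fields and ${\cal A}=4\pi r^2\lambda^2$, the leading term equals ${\cal A}/4l_P^2$ precisely when $\lambda^2=n_f(\pi-3\ln2)\,l_P^2/(12\pi)$. The extension to a Schwarzschild background, and to a finite value of Yang's long scale $R$, remains open.

\appendix
\section{\normalsize Yang's Algebra and Its Flat Limit}

With $\hbar=1$, the spatial operators of Yang's algebra obey \cite{SY,T}
\begin{gather*}
[\hat X_i,\hat X_j]=-i\lambda^2\hat M_{ij},\qquad[\hat X_i,\hat P_j]=-i\hat N\delta_{ij},\qquad[\hat N,\hat X_i]=-i\lambda^2\hat P_i,\\
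[\hat P_i,\hat P_j]=-iR^{-2}\hat M_{ij},\qquad[\hat N,\hat P_i]=iR^{-2}\hat X_i .
\end{gather*}
The flat limit is $R\to\infty$ at fixed $\lambda$. It leaves unchanged the subalgebra $SO(d+1)$ on which {\bf KHR} is based. Its scalar representation with $\hat N^2+\lambda^2\hat{\bf P}^2=1$ acts on $L^2(S^d)$ by
\[
\hat X_i=i\lambda(q_i\partial_a-q_a\partial_i),\quad\hat M_{ij}=i(q_i\partial_j-q_j\partial_i),\quad\hat P_i=q_i/\lambda,\quad\hat N=q_a .
\]

\section{\normalsize Proof of the Proposition}

Below, $C$ and $c$ are absolute positive constants that may change from line to line. Except in B.7, $\nu\ge\nu_0$ with $\nu_0$ large. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms.

\subsection{\normalsize The two half chains}

Removing the bond $\tau_0=\sqrt{n/r}$ leaves an outer half chain $Q_+$ and an inner one $Q_-$. Number the sites of each by $s=1,2,\dots$ from the cut, so that $\tau_{\pm s}$ joins the sites $s$ and $s+1$. Put $y_s=\max(r\pm s/2,\,\nu)$ in (\ref{tau}). This continues $Q_-$ beyond its $2n$ sites by decoupled dimers, which do not affect $H$. Let $\bar Q$ be the half chain with bonds $\bar\tau_s$. For real $p\ne0$, define
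\[
{\cal R}_\pm=(Q_\pm-ip)^{-1},\qquad v_\pm={\cal R}_\pm\delta_1,\qquad\langle\delta_1,v_\pm\rangle=im_\pm ,
\]
where $\delta_1$ is the first site, and define $\bar{\cal R},\bar v,\bar m$ likewise. The diagonals vanish, so $m_\pm$ is real. The resolvent identity gives $m_\pm=p\|v_\pm\|^2$.

We first show that
\begin{equation}\label{hardy}
\|{\cal R}_\pm\psi\|\le C\,\|(y/\nu)\,\psi\| ,
\end{equation}
where $y$ acts by multiplication by $y_s$. Split $Q_\pm=Q_{\rm st}+Q_{\rm wk}$ into its strong and weak bonds. Each part is a sum of disjoint dimers, so
\[
{\rm Re}\,\langle Q_\pm\psi,\,y^{-1}(Q_{\rm st}-Q_{\rm wk})\psi\rangle=\|y^{-1/2}Q_{\rm st}\psi\|^2-\|y^{-1/2}Q_{\rm wk}\psi\|^2=\sum_sc_s|\psi_s|^2 .
\]
Neighboring values of $y$ differ by at most $\frac12$. Hence (\ref{tau}) gives $c_s\ge\gamma(r)^{-2}(2\nu-C)/y_s^2\ge\nu/y_s^2$. The left side is at most $C\|Q_\pm\psi\|\,\|y^{-1}\psi\|$. Therefore $\|(\nu/y)\psi\|\le C\|Q_\pm\psi\|\le C\|(Q_\pm+ip)\psi\|$, and taking adjoints gives (\ref{hardy}).

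For the frozen half chain, the periodic continued fraction for $\bar m$ gives
\[
(1-u)p\,\bar m^2+(p^2+2u)\bar m=p .
\]
So $|\bar m|\le|p|/(p^2+2u)$ and $\bar m^2\le1/(1-u)$. It follows that $|\bar m|\le\sqrt2$ for all $u$, and that $\|\bar v\|^2\le\min(p^{-2},\,C/(|p|+u))$. With
\[
\Lambda=1+\frac1{|p|+u},\qquad\chi=u\Lambda\le2,
\]
we obtain
\begin{equation}\label{int}
\int_{-\infty}^\infty\chi\,\|\bar v\|^2dp\le C .
\end{equation}

Also $\|\bar Q\psi\|\ge(\sqrt{1+u}-\sqrt{1-u})\|\psi\|\ge u\|\psi\|$, so $\|\bar{\cal R}\|\le C/(|p|+u)$. Conjugation by $e^{cs/\Lambda}$ changes $\bar Q$ by an operator of norm at most $Cc(|p|+u)$. For small $c$ it therefore changes the bounds on $\bar{\cal R}$ and $\bar v$ only by a constant factor. This is the Combes-Thomas argument \cite{CT}.

Write $\psi={\cal O}(M)$ if $\|e^{cs/\Lambda}\psi\|\le CM\|\bar v\|$. Then $\bar v={\cal O}(1)$. The resolvent $\bar{\cal R}$ maps ${\cal O}(M)$ to ${\cal O}(M/u)$, and multiplication by $s$ maps ${\cal O}(M)$ to ${\cal O}(\Lambda M)$.

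\subsection{\normalsize Factorization of $H$}

We use the principal value integral $\sgn Q=\pi^{-1}\int(Q-ip)^{-1}dp$. Only one bond crosses the cut, so the off-diagonal block of the resolvent is
\[
-\frac{\tau_0\,v_-v_+^{T}}{1+\tau_0^2m_-m_+}.
\]
With the unitary $\Sigma={\rm diag}((-1)^s)$ we have $v_+^T=v_+^*\Sigma$. Thus $H=-U_-U_+^*\Sigma$, where $U_\pm:L^2(dp)\to\ell^2$ has the columns
\[
U_\pm(p)=\Omega^{1/2}v_\pm,\qquad\Omega=\frac{\tau_0}{\pi(1+\tau_0^2m_-m_+)}\le\tau_0 .
\]
In the same way $\bar H=-UU^*\Sigma$, with $U(p)=\bar\Omega^{1/2}\bar v$. Set
\[
A=UU^*,\qquad W_\pm=U_\pm-U,\qquad\zeta=\|W_-\|_2+\|W_+\|_2,
\]
\[
E=U_-U_+^*-A=W_-U^*+UW_+^*+W_-W_+^* .
\]

\subsection{\normalsize Expansion of the determinant}

Define
\[
{\bf A}=\begin{pmatrix}0&A\\A&0\end{pmatrix},\quad{\bf E}=\begin{pmatrix}0&E\\E^*&0\end{pmatrix},\quad{\bf J}=(1+ib{\bf A})^{-1/2},\quad Z=ib\,{\bf JEJ}.
\]
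Then (\ref{gdef}) gives $2(g-\bar g)=\ln|\det(1+Z)|$.

Let ${\bf U}=U\oplus U$. Since ${\bf UU}^*=|{\bf A}|$, the norms of ${\bf JU}$ and ${\bf U}^*{\bf J}$ are at most $b^{-1/2}$. Also $\|{\bf J}\|\le1$. Hence $\|Z\|_2\le C(b^{1/2}\zeta+b\zeta^2)$. The gain of $b^{-1/2}$ here is what makes the remainders integrable in (\ref{Delta}). For $b\zeta^2\le c$ we get
\begin{align}
2(g-\bar g)&=\Tr Z-\tfrac12{\rm Re}\Tr Z^2+O(b^{3/2}\zeta^3),\label{det}\\
\Tr Z&=b^2\Tr\big[A(1+b^2A^2)^{-1}(E+E^*)\big].\label{trZ}
\end{align}
For large $b$ we use a cruder bound. The function $\ln(1+b^2t^2)$ has Lipschitz constant $b$, so Mirsky's inequality for singular values gives
\begin{equation}\label{crude}
|g-\bar g|\le b\,\|E\|_1\qquad\text{for all }b .
\end{equation}

\subsection{\normalsize The case $u\le1/2$}

Let $h=1/\nu$ and $z=s/r=hus$. Expanding $(1-(-1)^su/(1\pm z/2))^{1/2}$ to second order in $z$, we write
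\[
Q_\pm-\bar Q=\pm hV_1+h^2V_2+V_3^\pm .
\]
The tridiagonal matrices $V_1$ and $V_2$ depend only on $u$. The entries satisfy
\[
|V_{i,s}|\le Cu(us)^i\quad(i=1,2),\qquad(y_s/\nu)\,|V^\pm_{3,s}|\le C(z^3+h^2z).
\]
For $z\le\frac12$, the last bound follows from Taylor's theorem and $\gamma(y)/\gamma(r)=1+O(z/r^2)$. For $z>\frac12$, it follows from $|\tau_{\pm s}-\bar\tau_s|\le C(u+\nu/y_s)$ and $uy_s/\nu\le1+z$.

Since $us=\chi s/\Lambda$, the vectors
\[
v_1=-\bar{\cal R}V_1\bar v,\qquad v_2=-\bar{\cal R}(V_1v_1+V_2\bar v)
\]
are ${\cal O}(\chi)$. Applying $Q_\pm-ip$ to $\bar v\pm hv_1+h^2v_2$ gives $\delta_1$ plus the residual
\[
\pm h^3(V_1v_2+V_2v_1)+h^4V_2v_2+V_3^\pm(\bar v\pm hv_1+h^2v_2).
\]
The residual multiplied by $y/\nu$ is ${\cal O}(h^3\chi)$. By (\ref{hardy}),
\[
\|v_\pm-\bar v\mp hv_1-h^2v_2\|\le Ch^3\chi\|\bar v\| .
\]

It follows that $m_\pm=p\|v_\pm\|^2$ has an expansion of the same form, with coefficients $O(\chi)$. The first-order term cancels in $m_-m_+$, and hence in $\Omega$. Therefore
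\[
W_\pm=\pm hU_1+h^2U_2+h^3U_3^\pm,\qquad\|U_i(p)\|\le C\chi\|U(p)\|,
\]
where $U_1$ and $U_2$ depend only on $u$. By (\ref{int}), the norms $\|U_i\|_2$ and $\|U_iU^*\|_1$ are bounded uniformly in $u$. So $\zeta\le Ch$ and $\|E\|_1\le Ch$.

The first-order term also cancels in $E+E^*$, which equals $h^2E_2(u)+O(h^3)$ in trace norm, with $\|E_2\|_1\le C$. In Hilbert-Schmidt norm, $Z=hZ_1(u,b)+O((b^{1/2}+b)h^2)$, with $\|Z_1\|_2\le Cb^{1/2}$. For $b\le c\nu^2$, Eqs.~(\ref{det}) and (\ref{trZ}) now give
\begin{equation}\label{g2}
g-\bar g=h^2g_2(u,b)+O\big((b+b^{3/2})h^3\big),\qquad|g_2|\le Cb .
\end{equation}
By (\ref{crude}), the range $b>c\nu^2$ contributes $O(h^3)$ to $\Delta-\bar\Delta$. This proves the expansion in (i), with the bounded function $\Delta_2=\frac12\int_0^\infty g_2\,(1+b^2)^{-3/2}db$.

\subsection{\normalsize The limit of $\Delta_2$}

Write $b=\sinh\pi\beta$. Then $e^g=\det(\Pi e^{\pi\beta\sgn Q}\Pi)$ is the ratio of the Hankel determinants of order $2n$ for the weights $w\,e^{\pi\beta\sgn x}$ and $w$. We evaluate it by Fisher-Hartwig asymptotics, a method used for spin chains by Jin and Korepin \cite{JK}.

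We apply Theorem 1.20 of Deift, Its and Krasovsky \cite{DIK}, with one interior singularity at $0$ and the parameters $\alpha_1=\nu$, $\beta_1=i\beta$, $\alpha_0=\alpha_2=\nu/2$. It gives
\[
g=\beta^2\ln(8n)+\ln\frac{|G(1+\nu+i\beta)|^2}{G(1+\nu)^2}+o(1)\qquad(n\to\infty),
\]
where $G$ is the Barnes function. The error is uniform for $\nu$ in compact sets \cite[Remark 1.6]{DIK}.

For the frozen chain, (\ref{ctm}) and Jacobi's triple product give
\[
e^{\bar g}=\sum_{k\in\mathbb Z}e^{-\varepsilon k^2+2\pi\beta k}\Big/\sum_{k\in\mathbb Z}e^{-\varepsilon k^2}.
\]
Poisson summation then yields $\bar g=\pi^2\beta^2/\varepsilon+o(1)=\beta^2\ln(8/u)+o(1)$ as $u\to0$.

Fix $b$ and a large $\nu_1$. Every sufficiently small $u$ equals $\nu/(\nu+n)$ for some integer $n$ and some $\nu\in[\nu_1,\nu_1+1]$. We use the expansion
\[
\ln G(1+\nu)=\Big(\frac{\nu^2}2-\frac1{12}\Big)\ln\nu-\frac{3\nu^2}4+\frac\nu2\ln2\pi+{\rm const}+O(\nu^{-2}),
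\]
which holds in a complex sector and may be differentiated. It gives
\[
g-\bar g=-\frac{\beta^2+\beta^4}{12\,\nu^2}+O(\nu^{-4})+o(1)\qquad(u\to0).
\]
Comparison with (\ref{g2}) shows that
\[
\limsup_{u\to0}\Big|g_2(u,b)+\frac{\beta^2+\beta^4}{12}\Big|\le\frac{C(b)}{\nu_1}.
\]
Since $\nu_1$ is arbitrary, the left side is zero. Dominated convergence gives
\[
\Delta_2(0^+)=-\frac1{24}\int_0^\infty\frac{(\beta^2+\beta^4)\,\pi\,d\beta}{\cosh^2\pi\beta}=-\frac1{24}\Big(\frac1{12}+\frac7{240}\Big)=-\frac3{640}.
\]
This completes (i).

\subsection{\normalsize The case $u>1/2$}

Now $\Lambda\le3$, $\chi\ge\frac12$ and $y_s/\nu\le Cs$. Put $\eta=(nr)^{-1/2}$, so that $\eta\le\tau_0\le\bar\tau_s$. From (\ref{tau}),
\[
|\tau_{\pm s}^2-\bar\tau_s^2|\le Cs/r,\qquad|\tau_s^2+\tau_{-s}^2-2\bar\tau_s^2|\le Cs^2\eta^2 .
\]
The second bound follows from Taylor's theorem for $s\le2n$, and from the first bound for $s>2n$. The identity $2\bar\tau(\tau-\bar\tau)=\tau^2-\bar\tau^2-(\tau-\bar\tau)^2$ then gives
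\[
|\tau_{\pm s}-\bar\tau_s|\le Cs\eta,\qquad|\tau_s+\tau_{-s}-2\bar\tau_s|\le Cs^2\eta^2/\tau_0 .
\]

With $V_\pm=Q_\pm-\bar Q$ we have $v_\pm-\bar v=-\bar{\cal R}V_\pm\bar v+{\cal R}_\pm V_\pm\bar{\cal R}V_\pm\bar v$. The bounds of B.1 give
\[
\|v_\pm-\bar v\|\le C\eta\|\bar v\|,\qquad\|v_++v_--2\bar v\|\le C(\eta^2/\tau_0)\|\bar v\| .
\]
Hence $\Omega=\bar\Omega\,(1+O(\eta^2))$. By (\ref{int}), $\|U\|_2^2\le C\tau_0$, and therefore
\[
\|A\|\le C\tau_0,\quad\zeta^2\le C\tau_0\eta^2,\quad\|E\|_1\le C\tau_0\eta,\quad\|E+E^*\|_1\le C\eta^2 .
\]

Eq.~(\ref{trZ}) gives $|\Tr Z|\le C\eta^2\min(b,\,b^2\tau_0)\le C\eta^2\tau_0^{1/2}b^{3/2}$. For $b\le c/(\tau_0\eta^2)$, the other terms in (\ref{det}) are $O(b\tau_0\eta^2)$. By (\ref{crude}), the larger values of $b$ contribute $O(\tau_0^2\eta^3)$ to $\Delta-\bar\Delta$. The total is $O(\eta^2\tau_0^{1/2})=O(n^{-3/4}r^{-5/4})$, which is (ii).

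\subsection{\normalsize Bounded $\nu$}

Multiplication by $x^2(1-x^2)$ maps the polynomial space for $(\nu+2,\,n-2)$ isometrically onto a subspace of codimension four in the space for $(\nu,n)$. It preserves $r$ and the quadratic form of $\sgn x$. By Cauchy interlacing, the eigenvalue counting functions of $\Pi\sgn(Q)\Pi$ in the two cases differ by at most four.

The function $\ln[1+b^2(1-t^2)]$ vanishes at $t=\pm1$ and has total variation $2\ln(1+b^2)$ on $[-1,1]$. So $g$ changes by at most $4\ln(1+b^2)$, and $\Delta$ changes by $O(1)$. By (\ref{ends}), $\bar\Delta(\nu/r)$ also changes by $O(1)$. A bounded number of such steps reaches $\nu\ge\nu_0$, where (i) applies. This proves (iii). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{T} S. Tanaka, A short essay on quantum black holes and underlying noncommutative quantized space-time, arXiv:1510.03320.
\bibitem{T0} S. Tanaka, arXiv:0710.5438; arXiv:1304.6581.
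\bibitem{SY} H. S. Snyder, Phys. Rev. {\bf 71} (1947) 38; C. N. Yang, Phys. Rev. {\bf 72} (1947) 874.
\bibitem{BS} L. Bombelli, R. K. Koul, J. Lee and R. D. Sorkin, Phys. Rev. D {\bf 34} (1986) 373; M. Srednicki, Phys. Rev. Lett. {\bf 71} (1993) 666.
\bibitem{LNST} R. Lohmayer, H. Neuberger, A. Schwimmer and S. Theisen, Phys. Lett. B {\bf 685} (2010) 222.
\bibitem{KP} D. Katsinis and G. Pastras, arXiv:1711.02618.
\bibitem{Sol} S. N. Solodukhin, Phys. Lett. B {\bf 665} (2008) 305.
\bibitem{CH} H. Casini and M. Huerta, Entanglement entropy for the $n$-sphere, arXiv:1007.1813.
\bibitem{HV} M. Huerta and G. van der Velde, arXiv:2301.00294.
\bibitem{DY} D. Dou and B. Ydri, Entanglement entropy on fuzzy spaces, arXiv:gr-qc/0605003.
\bibitem{KS} J. L. Karczmarek and P. Sabella-Garnier, arXiv:1310.8345.
\bibitem{Ber} P.-A. Bernard, R. I. Nepomechie, G. Parez, E. Ragoucy, D. Raveh and L. Vinet, arXiv:2505.15610.
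\bibitem{Ok} K. Okikiolu, J. Amer. Math. Soc. {\bf 9} (1996) 345.
\bibitem{RZ} J. M. Romero and A. Zamora, The area quantum and Snyder space, arXiv:0802.1250.
\bibitem{Pe} I. Peschel, J. Phys. A {\bf 36} (2003) L205.
\bibitem{Chi} T. S. Chihara, {\it An Introduction to Orthogonal Polynomials} (Gordon and Breach, 1978).
\bibitem{EDTP} V. Eisler, G. Di Giulio, E. Tonni and I. Peschel, Entanglement Hamiltonians for non-critical quantum chains, arXiv:2007.01804.
\bibitem{PC} I. Peschel and M.-C. Chung, J. Phys. A {\bf 32} (1999) 8419.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34} (1973) 251.
\bibitem{JK} B.-Q. Jin and V. E. Korepin, J. Stat. Phys. {\bf 116} (2004) 79.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Ann. of Math. {\bf 174} (2011) 1243, arXiv:0905.0443.
\end{thebibliography}

\end{document}
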